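\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\parti}[1]{\par\medskip\noindent\refstepcounter{subsection}%
{\large\bf\thesubsection}\ {\bf #1}\ }
\newcommand{\stm}[1]{\par\medskip\noindent{\large\bf #1:}\ }
\newcommand{\Proof}{\par\medskip\noindent\underline{Proof:}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\begin{document}

\begin{center}
{\LARGE Chebotarev continua and the area of\\[2mm] constant mean curvature tori}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
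A constant mean curvature torus in $\R^3$ is a dressed cylinder whose monodromy
satisfies two closing conditions. We show that the second condition holds exactly
when $\lambda=0$ is a ramification vertex of a Chebotarev continuum, and deduce
that in every genus $g\ge2$ the spectral curves satisfying it form a connected
manifold. We then prove the sharp inequality $H^2\Area\ge4\pi N$ for tori with $N$
lobes and spectral genus other than three, and show that the three-lobed Wente
torus has the least area in spectral genus two.
\end{abstract}

\noindent\textbf{Introduction.}
Every torus of constant mean curvature (CMC) in $\R^3$ is of finite type
\cite{PinS}, \cite{Hit}, \cite{Bob} and can be obtained by dressing the round
cylinder \cite{BurP}, \cite{DorH}. Dorfmeister and Kilian \cite{DorK} studied the
dressing matrices for which the new frame still has a monodromy $\chi$. For the
surface to close one needs in addition $\chi=\pm\mathrm{Id}$ and
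$\partial_\lambda\chi=0$ at $\lambda=1$. For a torus, the existence of $\chi$ and
the first closing condition ask for certain abelian integrals to be rational. The
second closing condition, which removes the translational periods, is a
transcendental equation for the branch points of the spectral curve. We write
$\cS^g$ for its set of solutions in genus $g$.

Tori exist for every $g\ge2$ \cite{Wen}, \cite{EKT}, \cite{Jag}. Carberry and
Schmidt \cite{CarS} studied the local structure of $\cS^g$. To our knowledge its
global structure has been found only for $g=2$, where Carberry, Kilian, Klein and
Schmidt \cite{CKKS} identified it with a triangle. Our first result concerns all
genera. To each spectral curve we attach a forest $T$ in the closed unit
$\lambda$-disc, which contains all branch points in the disc.

\stm{Theorem A}
A spectral curve lies in $\cS^g$ if and only if at least three edges of $T$ meet at
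$\lambda=0$. For every $g\ge2$ the set $\cS^g$ is a connected real analytic manifold
of dimension $2g-2$.

\medskip
Conversely, a forest with arbitrary edge lengths produces a spectral curve, so the
second closing condition can be solved by cutting and gluing a half-plane. For
$g=2$ the forest is a tripod. This gives enough control of the curve to estimate
the area of the torus.

The known general lower bounds for $H^2\Area$ are $8\pi$, by Li and Yau \cite{LiY},
and $\pi\lfloor(g+2)^2/4\rfloor$, by Ferus, Leschke, Pedit and Pinkall
\cite{FLPP}. For $g=2$ the latter is $4\pi$. Let the \emph{number of lobes} $N$ be
the number of translations of the torus that preserve the induced metric. By
\emph{spectral genus} we mean the genus of the normalized spectral curve, so that
singular spectral curves are allowed.

\stm{Theorem B}
Let $f$ be a CMC torus in $\R^3$ with $N$ lobes and spectral genus $g$.

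(i) If $g\ne3$, then $H^2\Area(f)\ge4\pi N$. The constant $4\pi$ is optimal.

(ii) The three-lobed Wente torus minimizes $H^2\Area$ among all tori with $g=2$.
For it, $12\pi<H^2\Area<16\pi$. Every torus with $g=2$ that does not have the same
normalized spectral curve and period lattice satisfies $H^2\Area>16\pi$.

\medskip
Thus a lobe has at least the area of the round sphere of the same mean curvature.
The substance of (i) is the case $g=2$, where the inequality is strict and
asymptotically sharp. For $g\ge4$ it follows quickly from the Pl\"ucker formula of
\cite{FLPP}. We have not been able to prove (i) for $g=3$. Nor do we decide whether
the Wente torus has the least area among all CMC tori: by (ii) and \cite{FLPP}, a
smaller one would have spectral genus $3$, $4$ or $5$.

The forest $T$ is the spectrum of a finite gap solution of the focusing nonlinear
Schr\"odinger (NLS) equation. Its relation to Chebotarev's problem in a half-plane
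is studied by Bertola and Tovbis \cite{BerT}; we do not use its extremal property.
Zeros of the NLS quasi-momentum occur as closing conditions for space curves in
\cite{GriS2}, and NLS curves occur in \cite{CKKS} as limits of curves in $\cS^2$.
The description of curves by weighted graphs follows Strebel \cite{Str} and
Bogatyrev \cite{Bog}. The period preserving deformations are those of
\cite{GriS1}, \cite{CarS}, \cite{CKKS}, and the first variation of the area along
them is also considered in \cite{HOS}.

The paper has four chapters. The first fixes the spectral data and treats the area
for $g\ge4$. Theorem A is proved in the second. The third is devoted to genus two,
and the fourth completes the proof of Theorem B.

\section{Notation and basic results}
We scale so that $H=1$. For $a,b\in\C^2$ we write $a\times b=a_1b_2-a_2b_1$, and
$\langle a,b\rangle$ for the bilinear scalar product.

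\parti{Frames.}
Let $f:\C/\Gamma\to\R^3$ be a conformal CMC immersion with metric $4U^2|dz|^2$. Its
Hopf differential is a nonzero constant multiple of $dz^2$. In a suitable gauge,
and with the untwisted loop parameter, the equations of the extended frame read
\begin{align}
 \partial_{\bar z}\psi_1&=U\psi_2, & \partial_z\psi_2&=-U\psi_1,\label{dirac}\\
 \partial_z(\psi_1/U)&=\lambda^{-1}q\,U^{-2}\psi_2, &
 \partial_{\bar z}(\psi_2/U)&=-\lambda\bar q\,U^{-2}\psi_1,\label{hopf}
\end{align}
with a constant $q\ne0$. The immersion $f$ belongs to $\lambda=1$. Let
$\Gamma_0\supset\Gamma$ be the group of periods of $U$. It acts on $f$ by rigid
motions. It is a lattice, since no CMC torus is a surface of revolution. The
number of lobes is $N=[\Gamma_0:\Gamma]$.

\parti{Spectral curves.}\label{curves}
We use the parameter $t=i(1+\lambda)/(1-\lambda)$. It maps the unit disc to the
upper half-plane $\HH$, the point $\lambda=0$ to $i$, and $\lambda=1$ to $\infty$.
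An unordered set of distinct points
$\alpha_1,\dots,\alpha_g\in\HH\setminus\{i\}$ defines a curve of genus $g$,
\[
 \Sigma:\ \nu^2=A(t)B(t),\qquad A=\prod_{j=1}^g(t-\alpha_j)(t-\bar\alpha_j),
 \qquad B=t^2+1 .
\]
Let $\sigma$ be the hyperelliptic involution, $P_0$ the point over $i$, and $S$ the
point over $\infty$ at which $\nu\sim t^{g+1}$. Let $X\subset\Sigma$ be the part
over $\HH\cup\R\cup\{\infty\}$.

A meromorphic differential is \emph{real normalized} if it has no residues and all
its periods are real. There is exactly one for given residue free principal parts.
Suppose that such a differential is a real rational function of $t$ times
$dt/\nu$. The imaginary part of its primitive, normalized to be odd under $\sigma$,
will be called its \emph{height}. This is a single valued harmonic function away
from the poles, and there it vanishes on $\partial X$ and at the branch points.

Let $\cC$ be the space of real polynomials $c$ of degree at most $g+1$ for which
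\[
 \Theta_c=\frac{c(t)\,dt}{B\,\nu}
\]
is real normalized. The only poles are double poles over $\pm i$, so $c\mapsto c(i)$
is a real linear isomorphism $\cC\to\C$. We define
\[
 \cS^g=\{\Sigma:\ \deg c\le g\text{ for all }c\in\cC\}.
\]
The condition says that all $\Theta_c$ vanish at $S$. In \cite{CKKS} this set is
denoted by $\cS^g_1$. We recall the classification of tori.

\stm{Theorem \cite{Hit}, \cite{Bob}}
The normalized spectral curve $\Sigma$ of a CMC torus $f$ lies in $\cS^g$. The
monodromy of \eqref{dirac}, \eqref{hopf} along $\gamma\in\Gamma_0\subset\R^2$ has the
eigenvalue $\mu_\gamma=\exp(2\pi i\langle k,\gamma\rangle)$, where
$dk=(\Theta_{c_1},\Theta_{c_2})$ for a basis $c_1,c_2$ of $\cC$. The function
$\mu_\gamma$ is single valued on $\Sigma$ away from $t=\pm i$, and
$\sigma^*\mu_\gamma=1/\mu_\gamma$. For $\gamma\in\Gamma$ we have
$\mu_\gamma(S)=\pm1$.

Conversely, such data $(\Sigma,k,\Gamma)$ come from a CMC torus whose metric is
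periodic under every $\gamma$ for which $\mu_\gamma$ is single valued. \QED

\parti{Area.}\label{area}
Let $\Gamma^*$ be the dual lattice and put $J=\oint k_1\,dk_2$, integrated along a
small circle around $P_0$ in $\Sigma$. Then
\begin{equation}\label{areaformula}
 \Area(f)=\frac{4\pi\,|J|}{\operatorname{covol}(\Gamma^*)} .
\end{equation}
This is the usual residue formula, see \cite{Hit} and \cite[Theorem 5.7]{KPS}. To
check the constant, put $\zeta^2=-q/\lambda$. Near $P_0$ the eigensolution satisfies
$\partial_z\log\psi_1=\zeta+O(1)$ and
$\partial_{\bar z}\log\psi_1=-U^2/\zeta+O(\zeta^{-2})$. If $M$ is the mean value of
$U^2$, averaging gives $\pi i(k_1-ik_2)=\zeta+O(1)$ and
$\pi i(k_1+ik_2)=-M/\zeta+O(\zeta^{-2})$. Hence $|J|=M/\pi$.

The next lemma is the argument of \cite{FLPP}, applied to $\Gamma_0$ in place of
$\Gamma$.

\stm{Lemma} $\Area(f)\ge\pi N\lfloor g^2/4\rfloor$.

\Proof At each of the $2g$ branch values $\lambda_j\ne0,\infty$ the commuting
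monodromies along $\Gamma_0$ have eigenvalues $\pm1$. So \eqref{dirac},
\eqref{hopf} have a nonzero solution $\psi^j$ that is periodic under $2\Gamma_0$.
A linear relation $\sum a_j\psi^j=0$ implies $\sum a_j\lambda_j^{-1}\psi^j_2=0$ by
\eqref{hopf}, and then $\sum a_j\lambda_j^{-1}\psi^j=0$ by \eqref{dirac}. As the
$\lambda_j$ are distinct, the $\psi^j$ are linearly independent over $\C$.

Equation \eqref{dirac} defines a quaternionic holomorphic line bundle of degree zero
on $\C/2\Gamma_0$. Its Willmore energy is $W=4\Area(f)/N$, and we have found $g$
quaternionically independent sections. The Pl\"ucker formula \cite{FLPP} for such a
bundle gives $W\ge4\pi\operatorname{ord}K$ for every linear system $K$, where
$\operatorname{ord}K$ is the total weight of its Weierstrass points. Let
$n=\lfloor g/2\rfloor$. There is an $n$-dimensional system vanishing to order at
least $g-n$ at a given point, and it has
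$\operatorname{ord}K\ge n(g-n)=\lfloor g^2/4\rfloor$. \QED

\section{The second closing condition}

\parti{Reciprocity.}\label{recip}
Let $\Omega$ be the real normalized differential whose only poles are at $S$ and
$\sigma S$, with principal parts $dt$ and $-dt$. It has the form
$\Omega=d(t)\,dt/\nu$ with a real monic polynomial $d$ of degree $g+1$.

\stm{Lemma} We have $\Sigma\in\cS^g$ if and only if $d(i)=0$. The set $\cS^g$ is a
real analytic manifold of dimension $2g-2$, possibly empty.

\Proof Let $p$ be a primitive of $\Omega$ and let $c\in\cC$. All periods of $\Omega$
and $\Theta_c$ are real. By the bilinear relations, the sum of the residues of
$p\,\Theta_c$ has real part zero. The residues at $S$ and $\sigma S$ are both
$-c_{g+1}$, where $c_{g+1}$ is the coefficient of $t^{g+1}$ in $c$. The residue at
$P_0$ is $-c(i)d(i)/A(i)$, and the one over $-i$ is its conjugate. Therefore
\[
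 c_{g+1}=-\re\frac{c(i)\,d(i)}{A(i)} .
\]
Since $c(i)$ is arbitrary, the first claim follows.

Now let $\Sigma\in\cS^g$, so that $d=Br$ with $\deg r=g-1$. Vary the $\alpha_j$ and
denote derivatives at fixed $t$ by a dot. Then $\dot\Omega$ is real normalized and
has poles only over $\alpha_j,\bar\alpha_j$. At $\alpha_j$ its primitive has the same
polar part as $-\dot\alpha_j\,\Omega/dt$. The same residue argument, applied to
$\dot\Omega$ and $\Theta_c$, gives
\[
 \re\frac{c(i)\,\dot d(i)}{A(i)}
 =-2\re\sum_j\dot\alpha_j\,\frac{r\,c}{A'B}(\alpha_j).
\]
If $\dot\alpha\mapsto\dot d(i)\in\C$ were not onto, the left side would vanish
identically for some $c\ne0$. Then $A$ would divide the real polynomial $rc$. This
is impossible, because $\deg rc\le2g-1$. \QED

\parti{The forest.}\label{forest}
The absolute value of the height of $\Omega$ descends to a continuous function $u$
on $\HH\cup\R$. Let $T$ be the closure of $\{t\in\HH:u(t)=0\}$. A point of
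$T\cap\R$ is called a \emph{foot}.

\stm{Theorem} The set $T$ is a finite forest, each component of which has at most
one foot. Its vertices of odd valence in $\HH$ are $i,\alpha_1,\dots,\alpha_g$. We
have $\Sigma\in\cS^g$ if and only if the valence of $i$ is at least three.

In particular $\cS^0$ and $\cS^1$ are empty. For $\Sigma\in\cS^2$ the forest is a
tripod, whose legs join $i$ to $\alpha_1$, to $\alpha_2$ and to a foot.

\Proof Near $S$ the function $1/p$ is a real local coordinate, so $u>0$ at all
points of $\HH$ near $\infty$. Thus $T$ is compact. It consists of horizontal
trajectories of $\Omega^2=d(t)^2dt^2/(AB)$. A point of $\HH\cap T$ at which
$\Omega^2$ has order $n$ has valence $n+2$. The order is odd exactly at the branch
points, and at $i$ it is positive exactly when $d(i)=0$.

By the maximum principle $\HH\setminus T$ has no bounded component, so $T\cup\R$
contains no cycle. Finally, a tree with a vertex of valence at least three has at
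least three leaves. At most one of them is a foot, and the others are among the
$\alpha_j$. \QED

\parti{Gluing.}\label{glue}
A \emph{rooted forest} is a finite plane forest $T\subset\HH\cup\R$, taken up to
isotopy, such that $T\cup\R$ is a tree. We require $g+1$ vertices of odd valence in
$\HH$, called odd vertices. One of them, $\beta$, is marked and has valence at least
three. Give positive lengths to all bounded edges of $T\cup\R$.

A walk from $-\infty$ to $\infty$ along the boundary of $\HH\setminus T$ passes each
edge of $T$ twice. Lay off the corresponding intervals on the boundary of the
half-plane $\im p\ge0$, and identify each pair by $p\mapsto\mathrm{const}-p$. The
result is conformally a half-plane. Let $t$ be its uniformizing coordinate with
$t=p+o(1)$ at infinity.

By reflection, $dp^2$ extends to a rational quadratic differential, of odd order
exactly at the odd vertices and their conjugates. On the associated double cover
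$\im p$ is single valued, so $dp$ is real normalized. After the real affine change
of $t$ that sends $\beta$ to $i$, it is a multiple of $\Omega$. By Theorem
\ref{forest} we have constructed a curve in $\cS^g$ with the given forest. Every
curve in $\cS^g$ for which $T\cup\R$ is connected arises in this way, the lengths
being measured by $|\Omega|$.

An arbitrary $\Sigma\in\cS^g$ has a similar description. On $\HH\setminus T$ use
local primitives $p$ of $\Omega$ with $\im p=u$, and fix a non-horizontal direction
in the $p$-plane. Let $D$ be the union of the segments in this direction that
descend from the zeros of $\Omega$ in $\HH\setminus T$. For all but countably many
directions, these segments end at distinct interior points of edges of $T\cup\R$.
We fix such a direction.

Every point outside $G=T\cup\R\cup D$ lies on a ray that ascends to $\infty$ without
meeting $G$. So $G$ has no cycle. The rays sweep out finitely many half-strips
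standing on $T\cup\R$, two of them of infinite width. Their bases are glued as
above, and their sides by horizontal translations. Only strips standing on the same
component of $G$ are glued together, so $G$ is a tree.

Varying the widths of the strips and the heights of the zeros, with the gluing
pattern fixed, gives further surfaces of the same kind. We also allow these lengths
to vanish, which contracts edges of $G$.

\stm{Lemma} In the coordinate $t=p+o(1)$, the vertices depend continuously on the
non-negative lengths.

\Proof Consider a convergent sequence of lengths, and double the surfaces along
their boundaries. Remove small discs around the vertices of the limit surface. The
remainder embeds in the approximating surfaces by piecewise linear maps that
preserve $p$ near $\infty$ and whose dilatations tend to $1$. Since the contracted
edges form trees, the complements of the images are discs. They contain the
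corresponding vertices.

Compose these maps with the uniformizing coordinates, and let the removed discs
shrink slowly. By normality, every subsequence has a further subsequence that
converges away from the vertices to a univalent function of the form $p+o(1)$. The
isolated singularities are removable, so this function is the uniformizing
coordinate of the limit. Hence the complementary discs converge to its vertices.
\QED

\parti{Connectedness.}\label{conn}
Together with Lemma \ref{recip} and Theorem \ref{forest}, the following result
proves Theorem A.

\stm{Theorem} For $g\ge2$ the manifold $\cS^g$ is nonempty and connected.

\Proof Rooted forests exist for all $g\ge2$, so $\cS^g$ is nonempty. Start with any
$\Sigma\in\cS^g$ and multiply the heights of all zeros in $\HH\setminus T$ by a
factor that decreases from $1$ to $0$. This contracts $D$, which contains no odd
vertex. By Lemma \ref{glue} we obtain a path in $\cS^g$ ending at the curve of a
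rooted forest.

The lengths of a rooted forest may be changed freely. We may also contract any edge,
as long as no odd vertex is merged with another odd vertex or with a point of $\R$.
The inverse operation, splitting a vertex, is allowed if the valence of $\beta$
remains at least three. Each of these moves gives a path in $\cS^g$.

Orient $T$ away from $\R$. By splitting, make every unmarked odd vertex a leaf.
Contract all edges without an odd end point, including the bounded edges of $\R$. An
even vertex that remains in $\HH$ is now a child of $\beta$; contract it into
$\beta$. Then $\beta$ is adjacent to $\R$ and all its children are leaves. If there
are more than two, let $\beta$ keep two neighbouring ones, transfer its other edges
to a new even vertex, and contract that vertex into $\R$. We arrive at a tripod
centred at $\beta$ and $g-2$ single edges, all attached to one foot.

It remains to interchange the tripod with a neighbouring single edge. Split the foot
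so that these two have a foot of their own. The resulting curve is the limit, as
$s\to0$, of the following family. The two edges at this foot are joined into one leg
of a tripod without foot. There is one zero of $\Omega$ at height $s$, and its two
descending segments end on $\R$ and on one side of that leg.

For $s>0$, twist the surface along a level curve $u=s/2$ around the tripod. This is a
continuous deformation in $\cS^g$, and it slides the end of the descending segment
around the tip of the leg to its other side. Letting $s\to0$ again, we get the
tripod and the single edge in the opposite order. \QED

\section{Spectral genus two}
In this chapter $\Sigma\in\cS^2$. The tripod has legs $e_0,e_1,e_2$, ending at the
foot $t_0$ and at $\alpha_1,\alpha_2$. They are numbered so that the walk in
\ref{glue} meets $\alpha_1$ first. By \ref{glue}, the curves in $\cS^2$ correspond to
the lengths $\ell_0,\ell_1,\ell_2>0$ of the legs, up to a common factor. Since
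$\Omega$ vanishes at the foot,
\[
 \Omega=(t-t_0)\,\varpi,\qquad\varpi=B\,dt/\nu .
\]
We put $x_j=\re\alpha_j$. The absence of a residue at $S$ gives $t_0=x_1+x_2$.

\parti{Periods.}\label{periods}
Choose a basis $c_1,c_2$ of $\cC$. On the simply connected domain $\HH\setminus T$
take the branch $\nu\sim t^3$, and the primitive $k$ of
$(\Theta_{c_1},\Theta_{c_2})$ that vanishes at infinity:
\[
 k=\kappa_2\,t^{-2}+\kappa_3\,t^{-3}+O(t^{-4}),\qquad\kappa_2,\kappa_3\in\R^2 .
\]
On $e_j$ the two boundary values of $k$ add up to a constant $m_j\in\R^2$. It is the
integral of $dk$ along a path from $S$ to $\sigma S$ that crosses $e_j$. The surface
$X$ is a torus with one hole, and the periods of $dk$ along a basis of $H_1(X,\Z)$
are
\[
 v_1=m_1-m_0,\qquad v_2=m_2-m_0 .
\]
We give the legs the positive \emph{weights}
\[
 w_j=\int_{e_j}\frac{\im t}{|t-t_0|^2}\,|\Omega| .
\]

\stm{Lemma} (i) $w_0+w_1+w_2=\pi/2$ and $m_0=-\frac2\pi(w_1v_1+w_2v_2)$.

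(ii) $x_1<0<x_2$.

\Proof (i) We have $\varpi\sim dt/t$ at infinity. So $V=\im\int\varpi$ can be
normalized on $\HH\setminus T$ to equal $\pi$ on $(-\infty,t_0)$ and $0$ on
$(t_0,\infty)$. Along the boundary walk $\Omega$ is positive, so $V$ decreases by
$w_j$ on each side of $e_j$. This gives the first formula.

Next integrate $k\varpi$ over the boundary of $\HH\setminus T$. There is no
contribution from $i$ or $\infty$, and the contribution of $\R$ is real. The
imaginary part of Cauchy's theorem is $\sum w_jm_j=0$, which is the second formula.

(ii) The function $u$ is subharmonic, and
$u(t)=\im t-\int_T\log|(t-\bar s)/(t-s)|\,d\mu(s)$, where $\mu$ is a positive
multiple of $|\Omega|$. At an interior point $t$ of a leg the two one-sided
gradients of $u$ are opposite. So the principal value of $\partial u/\partial x$
vanishes:
\[
 \int_T\re(t-s)\,\bigl(|t-s|^{-2}-|t-\bar s|^{-2}\bigr)\,d\mu(s)=0 .
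\]
The bracket is positive. Hence $\re t$ has no global extremum on $T$ at such a point.
The legs leave $i$ at angles of $120^\circ$, so $\re t$ takes both signs on $T$. Both
signs therefore occur among its values $x_1$, $x_2$, $x_1+x_2$ at the leaves, and
$x_1x_2<0$.

If $\ell_1=\ell_2$, the tripod is symmetric under $t\mapsto-\bar t$. Then
$e_0=[0,i]$, and $e_1$ lies in the left quadrant. Since $\cS^2$ is connected,
$x_1<0$ everywhere. \QED

\parti{The area of a lobe.}\label{bergman}
With $J$ as in \ref{area}, set
\[
 F=\frac{|J|}{|v_1\times v_2|} .
\]
This does not depend on the basis of $\cC$. Our aim is to prove $F>1$. We start with
a weaker bound, which becomes sharp when a branch point approaches $\lambda=0$. For
holomorphic forms on $X$ we write $(\eta,\omega)=\frac i2\int_X\eta\wedge\bar\omega$.

\stm{Lemma} We have $v_1\times v_2\ne0$. With $\eta=(t+i)\,dt/\nu$,
\[
 F\ \ge\ 1-\|\lambda\eta\|^2/\|\eta\|^2\ >\ 0 .
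\]

\Proof Choose the basis so that $c_1+ic_2$ vanishes at $i$. Then
$\omega=dk_1+i\,dk_2$ is holomorphic on $X$. The function
$h=(k_1-ik_2)-\overline{(k_1+ik_2)}$ is a combination of heights. So it is single
valued on $X\setminus\{P_0\}$ and vanishes on $\partial X$. For every holomorphic
form $\varphi$ on $X$, Stokes' theorem applied to $h\varphi$ gives
\[
 (\varphi,\omega)=-\tfrac i2\oint_{P_0}(k_1-ik_2)\,\varphi .
\]
This is the familiar reproducing property of a domain with a Schwarz function. It
shows that $\|\omega\|^2=J$, that $(\eta,\omega)\ne0$ and that
$(\lambda\eta,\omega)=0$.

Since $\lambda\eta=(t-i)\,dt/\nu$, the closed form $\xi=\eta-\overline{\lambda\eta}$
restricts to zero on $\partial X$. The bilinear relation on $X$ therefore holds for
$\xi$ and any closed form, with no boundary term. We have
$\int\xi\wedge\omega=0$ and $\int\xi\wedge\bar\omega\ne0$. So the period vector of
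$\omega$ is nonzero, and that of $\xi$ is $a$ times it for some $a\in\C$.

Let $\Delta=\pm v_1\times v_2$, where the sign is the intersection number of the two
cycles. Evaluating $\int\xi\wedge\bar\omega$ and $\int\xi\wedge\bar\xi$ gives
\[
 (\eta,\omega)=a\Delta,\qquad\|\eta\|^2-\|\lambda\eta\|^2=|a|^2\Delta .
\]
As $|\lambda|<1$ inside $X$, we get $\Delta>0$. The Cauchy--Schwarz inequality now
reads $(\|\eta\|^2-\|\lambda\eta\|^2)\,\Delta\le\|\eta\|^2J$. \QED

\parti{Deformations.}\label{deform}
From now on the basis of $\cC$ is chosen so that $v_1,v_2$ are constant on $\cS^2$.
We put $k_0=-m_0/2=(w_1v_1+w_2v_2)/\pi$. Part (i) below is the main theorem of
\cite{CKKS}. We include a short proof, since we need it in terms of the weights.

\stm{Proposition} (i) The weights map $\cS^2$ diffeomorphically onto the open
triangle $w_j>0$, $w_0+w_1+w_2=\pi/2$.

(ii) Along any path in $\cS^2$ we have $\dot J=-3\pi\,\dot k_0\times\kappa_3$.

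(iii) If a sequence leaves every compact subset of $\cS^2$ while $w_0$ stays bounded
away from zero, then $\liminf F\ge1$.

\Proof (ii) The periods of $dk$ on $X$ are constant, and by reflection so are all its
periods on $\Sigma$. Its derivative along the path therefore has an odd meromorphic
primitive $\phi=b(t)/\nu$, where $b$ is a pair of polynomials. At $S$ we have
$\phi=\dot k_0+O(t^{-2})$. At $\alpha_j$ the polar part of $\phi$ is that of
$-\dot\alpha_j\,dk/dt$. Hence $A$ divides $b\times(c_1,c_2)$, and $\phi\times dk$ is
a polynomial times $dt/B^2$. Comparing expansions at $S$, we find
\begin{equation}\label{Q}
 \phi\times dk=-\frac{2(\dot k_0\times\kappa_2)\,t+3\,\dot k_0\times\kappa_3}
 {(t^2+1)^2}\,dt .
\end{equation}
A circle around $P_0$ covers a circle around $i$ twice. Thus
$\dot J=\oint\phi\times dk=2\int_\R\phi\times dk=-3\pi\,\dot k_0\times\kappa_3$.

(i) By \cite[Theorem 3.2]{CarS}, in genus two the differentials $\Theta_c$ have at
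most one common root on the $\lambda$-sphere, counted with multiplicity. So $c_1$ and
$c_2$ are coprime, and one of them has degree two. Suppose $\dot k_0=0$. Then
\eqref{Q} shows that $b$ is a polynomial multiple of $(c_1,c_2)$, while
$\phi=O(t^{-2})$ gives $\deg b\le1$. Hence $b=0$, and so all $\dot\alpha_j=0$. The
weights are thus local coordinates, and it suffices to show that the map is proper.

Normalize $\ell_0+\ell_1+\ell_2=1$ and let the lengths converge to a boundary point
of this simplex. We use the coordinate of Lemma \ref{glue}, in which the centre
$\beta$ of the tripod moves.

Suppose first that $\lim\ell_0>0$, so that $\ell_j\to0$ for $j=1$ or $j=2$. Then
$\beta,\alpha_1,\alpha_2$ converge in $\HH$ and $e_j$ shrinks to the limit of
$\beta$. Hence $w_j\to0$.

Suppose next that $\ell_0\to0$. Then $y=\im\beta\to0$, while one branch point, say
$\alpha_2$, converges in $\HH$. Let $V$ be as in the proof of Lemma \ref{periods}.
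The function $\min(V,\pi-V)$ vanishes on $\R$, is continuous across $e_0$, and has
boundary values at least $w_0$ on $e_1\cup e_2$. So $w_0$ is at most the
$|\varpi|$-length of any path from $\R$ to $\beta$. Take the segment
$t=\beta+s(\pm1-i)$, $0\le s\le y$, with the sign chosen so that $\re t$ moves away
from $\re\alpha_1$. On it $|t-\alpha_1|\ge s$ and $|t-\bar\alpha_1|\ge y/2$, whence
\[
 \Bigl|\frac{\varpi}{dt}\Bigr|^2
 =\frac{|t-\beta|\,|t-\bar\beta|}{|A(t)|}
 \le\frac{4\sqrt2}{|t-\alpha_2|\,|t-\bar\alpha_2|} .
\]
Thus $w_0=O(y)\to0$. This proves properness.

(iii) After passing to a subsequence we are in the first of the two cases. In the
original coordinate, $\alpha_1$ and $\alpha_2$ converge in $\HH$ and one of them tends
to $i$. The integral of $|\eta|^2=|t+i|^2|dt|^2/|AB|$ then tends to infinity, but
stays bounded outside each neighbourhood of $i$. Since $\lambda(i)=0$, Lemma
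\ref{bergman} gives the claim. \QED

\parti{The Wente family.}\label{wente}
The reflection $t\mapsto-\bar t$ exchanges $w_1$ and $w_2$. So the curves with
$w_1=w_2$ are those with $\alpha_1=-\bar\alpha_2$. They give the tori of Wente
\cite{Wen}, which were expressed by elliptic integrals in \cite{Abr}, \cite{Wal}. We
derive the formulae that we need.

By symmetry $\cC$ is spanned by an even and an odd polynomial, and the condition
$\Sigma\in\cS^2$ says that the odd one is $t$. Put $z=1/(1+t^2)$ and
$z_*=z(\alpha_2)$. In the triangle with vertices $0,1,z_*$, let $2\theta_a$ be the
angle at $a\in\{0,1\}$, and let $R_a=|z_*-a|$. Let $K_a,E_a$ be the complete
elliptic integrals of modulus $\sin\theta_a$. Up to real factors, the two
differentials are
\[
 dk^{(a)}=\frac{(s-b_a)\,ds}{2\sqrt{s\,(s^2-2R_as\cos2\theta_a+R_a^2)}},
 \qquad s=z\ \ (a=0),\qquad s=1-z\ \ (a=1),
\]
where $a=0$ belongs to the odd polynomial.

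The period around $s\le0$ is imaginary, so it vanishes. The substitution
$s=-R_a\tan^2(\varphi/2)$ turns this into $b_a=R_a(2E_a/K_a-1)$. By Legendre's
relation the period along a dual cycle is $\pm\pi\sqrt{R_a}/K_a$. In this basis,
therefore,
\[
 |v_1\times v_2|=2\pi^2\sqrt{R_0R_1}/(K_0K_1).
\]
At $P_0$ we have, up to constants,
$k^{(a)}=s^{1/2}+(b_a-R_a\cos2\theta_a)\,s^{-1/2}+\cdots$. Since
$R_0\cos2\theta_0+R_1\cos2\theta_1=1$, this gives $|J|=\pi\,|2b_0+2b_1-1|$.

The closing condition is $b_0=0$, that is $2E_0=K_0$. This classical equation has the
single solution $\theta_0=65.35\ldots^\circ$, with $K_0=2.32\ldots$. So the family is
parametrized by $R_0\in(0,\infty)$, and
\begin{equation}\label{Fwente}
 F=\frac{K_0\,\bigl(2R_1(2E_1-K_1)-K_1\bigr)}{2\pi\sqrt{R_0R_1}} .
\end{equation}
The numerator is positive, because it is so for small $R_0$ and $F$ never vanishes.
Moreover $e_0=[0,i]$ and $\re z_*<0$, so
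\begin{equation}\label{wwente}
 w_0=\frac{R_0}2\int_1^\infty\frac{dz}{z\,|z-z_*|\,\sqrt{z-1}}
 \le\frac{R_0}2\int_1^\infty\frac{dz}{z^2\sqrt{z-1}}=\frac{\pi R_0}4 .
\end{equation}

\stm{Lemma} On the Wente family, $F\to\infty$ as $w_0\to0$, and $F\to1$ as
$w_0\to\pi/2$. The family contains a curve with $w_0\le\pi/6$ and $F<4/3$.

\Proof The map $R_0\mapsto w_0$ is a homeomorphism onto $(0,\pi/2)$, and it is
increasing by \eqref{wwente}. As $R_0\to0$ we have $R_1\to1$ and $\theta_1\to0$, so
$F\to\infty$. As $R_0\to\infty$ we have $\theta_1\to\pi/2-\theta_0$, and $F$ tends to
the value of $K_0(2E_1-K_1)/\pi$ at this angle. That value is $1$, by $K_0=2E_0$ and
Legendre's relation.

Finally take $R_0=2/3$. Then $w_0\le\pi/6$ and $R_1\le5/3$. Since
$2E_1-K_1\le\pi/2\le K_1$,
\[
 F\le\frac{K_0\,(2R_1-1)}{4\sqrt{R_0R_1}}\le\frac{7K_0}{4\sqrt{10}}<1.3 .
\]
\QED

\parti{Nodal arcs.}\label{key}
The following two facts will give a direction in which $F$ decreases while $w_0$
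increases.

\stm{Proposition} Everywhere on $\cS^2$,
\[
 \kappa_2\times\kappa_3\ne0\qquad\text{and}\qquad\kappa_2\times(v_1-v_2)\ne0 .
\]

\Proof \emph{Step 1: three arcs.} Since $\cC$ contains a polynomial of degree two, we
have $\kappa_2\ne0$, and up to scale there is exactly one $c\in\cC$ of degree at most
one. If $\kappa_2\times\kappa_3\ne0$ then $c=t-t_1$ with $t_1\in\R$, and otherwise
$c=1$. We have $\Theta_c=\langle n,dk\rangle$ for a vector $n\ne0$ orthogonal to
$\kappa_2$.

Let $Z\subset\HH$ be the zero set of the height of $\Theta_c$, together with the point
$i$. As $c$ has no root in $\HH$, the set $Z$ consists of disjoint smooth curves, and
exactly one of them ends at each of $i,\alpha_1,\alpha_2$. By the maximum principle
every component of $\HH\setminus Z$ has $i$ in its closure, so there is only one
component. Hence no curve of $Z$ is closed or has both ends on $\R\cup\{\infty\}$.

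There are three ends on $\R\cup\{\infty\}$. For $c=t-t_1$ they lie at $t_1$ and at
infinity in the directions $2\pi/3$ and $\pi/3$. For $c=1$ they lie at infinity in the
directions $3\pi/4$, $\pi/2$ and $\pi/4$. So $Z$ consists of three arcs
$Z_0,Z_1,Z_2$, which join $i,\alpha_1,\alpha_2$ to these ends.

\emph{Step 2: the position of the arcs.} On the Wente family $c=t$ and $Z_0$ is the
segment from $i$ to $0$. By symmetry $Z_1$ lies in the left quadrant and $Z_2$ in the
right one. Let $\mathcal U$ be the component of the open set
$\{\kappa_2\times\kappa_3\ne0\}$ that contains this family. Over $\mathcal U$ the arcs
move by isotopy. So $Z_0$ always ends at $t_1$, while $Z_1$ and $Z_2$ go to infinity
in the directions $2\pi/3$ and $\pi/3$.

For $j=1,2$ the integral of $dk$ from $S$ to $\alpha_j$ along $Z_j$ is $m_j/2$. On the
Wente family this holds because each quadrant contains only one branch point, and it
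persists under the isotopy. Along $Z_j$ the primitive of $\Theta_c$ is real and
strictly monotone, and near $S$ it behaves like $-t^{-3}/3$. It therefore has
opposite signs on $Z_1$ and $Z_2$. Thus $\langle n,m_1-m_2\rangle\ne0$, which is the
second claim on $\mathcal U$. It remains to show that $\mathcal U=\cS^2$.

\emph{Step 3: a boundary point.} Suppose that $\Sigma\in\cS^2$ is a boundary point of
$\mathcal U$. Then $c=1$ at $\Sigma$, and $|t_1|\to\infty$ as we approach it. After
passing to a subsequence and reflecting, we may assume $t_1\to-\infty$. Inside a large
fixed semicircle the three arcs converge. Outside it they are disjoint, so the one
that ends at $t_1$ crosses the semicircle furthest to the left. Consequently, at
$\Sigma$ the arcs $Z_0,Z_1,Z_2$ go to infinity in the directions
$3\pi/4,\ \pi/2,\ \pi/4$, in this order. Since
\[
 \Theta_1=\frac{dt}{B\nu}=(t-x_*)^{-5}\bigl(1+O(t^{-2})\bigr)\,dt,
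 \qquad x_*=\frac{x_1+x_2}5,
\]
the arc $Z_1$ is asymptotic to the line $\re t=x_*$. By Lemma \ref{periods} we have
$x_1<x_*<x_2$.

At $\Sigma$ the space $\cC$ is spanned by $1$ and $(t-x)^2$ for some $x\in\R$. The
height of $(t-x)^2\Theta_1$ vanishes at both ends of $Z_1$ and of $Z_2$. Along these
arcs $\Theta_1$ is real and does not change sign. Hence
\[
 \int_{Z_j}(\re t-x)\,\im t\;|\Theta_1|=0,\qquad j=1,2 .
\]
Neither arc is vertical, so each has points strictly on both sides of the line
$\re t=x$. This remains true when $x$ is changed slightly, and it is all we shall use.
So we may assume $x\notin\{x_1,0,x_*,x_2\}$. Let $L=\{x+iy:y>0\}$.

\emph{Step 4: counting.} Compare the positions of the two ends of each arc.
\begin{itemize}
\item $Z_2$ meets $L$, and does so at least twice if $x<x_2$.
\item $Z_1$ meets $L$, and does so at least twice if $x>x_2$.
\item $Z_0$ meets $L$ if $x<0$.
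\end{itemize}
Thus $L\cap Z$ has at least three points, and at least four if $x<0$.

The height of $\Theta_1$, continued along $L$, vanishes at these points and tends to
zero at both ends of $L$. At its critical points $i/(B\nu)$ is real, that is,
$B^3A<0$. By Rolle's theorem $B^3A$ is negative at four or more points of $L$, and at
five or more if $x<0$.

For $a\in\HH$ with $\re a\ne x$, the argument of $(t-a)(t-\bar a)$ changes along $L$ by
$\pi\operatorname{sign}(x-\re a)$. If $x>0$, then also $x>x_1$. So the argument of
$B^3A$, which starts at $0$, tends to at least $3\pi$, and $B^3A$ is positive at some
point of $L$.

In either case $y\mapsto\im(B^3A)(x+iy)$ has at least five positive roots. But this is
an odd polynomial of degree nine, with leading coefficient $10(x-x_*)\ne0$, so it has
at most four. Hence $\mathcal U$ has no boundary point. As $\cS^2$ is connected,
$\mathcal U=\cS^2$. \QED

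\section{The area of tori}

\parti{The sharp inequality.}\label{sharp}
We now combine the results of the previous chapter.

\stm{Theorem} We have $F>1$ on $\cS^2$, and $\inf F=1$. At the centre
$w_0=w_1=w_2=\pi/6$ we have $F<4/3$.

\Proof By Proposition \ref{deform}(i), the equation $\dot k_0=\kappa_2$ defines a vector
field on $\cS^2$. Along it, $\dot F$ is a nonzero multiple of
$\kappa_2\times\kappa_3$ by Proposition \ref{deform}(ii). Also $\dot w_0$ is a nonzero
multiple of $\kappa_2\times(v_1-v_2)$. By Proposition \ref{key} neither vanishes, so
$\dot F/\dot w_0$ has constant sign on $\cS^2$.

The line field spanned by this vector field is invariant under the reflection
$w_1\leftrightarrow w_2$ and is transverse to the lines $w_0=\mathrm{const}$. It is
therefore tangent to the Wente family. So $F$ is strictly monotone on that family, and
by Lemma \ref{wente} it decreases with $w_0$. The same lemma now gives $F<4/3$ at the
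centre, and $\inf F\le1$. After reversing the vector field if necessary,
\begin{equation}\label{signs}
 \dot w_0>0\quad\text{and}\quad\dot F<0\qquad\text{on all of }\cS^2 .
\end{equation}

Suppose that $F\le1$ at some curve, and let $\varepsilon$ be its weight $w_0$. By
\eqref{signs} the infimum of $F$ over $\{w_0\ge\varepsilon\}$ is less than $1$. By
Proposition \ref{deform}(iii) it is attained. Applying \eqref{signs} at a minimum point
gives a contradiction. \QED

\parti{Proof of Theorem B.}
By Theorem \ref{forest} we have $g\ge2$. For $g\ge4$, Lemma \ref{area} gives
$\Area(f)\ge4\pi N$.

Let $g=2$, and use the basis of $\cC$ from Theorem \ref{curves}. The $\mu_\gamma$ with
$\gamma\in\Gamma_0$ are single valued, so
\[
 \Lambda=\Z v_1+\Z v_2\ \subset\ \Gamma_0^*\ \subset\ \Gamma^* .
\]
Hence $N'=[\Gamma^*:\Lambda]\ge N$. By \eqref{areaformula} and Theorem \ref{sharp},
\begin{equation}\label{final}
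 \Area(f)=4\pi N'F>4\pi N'\ge4\pi N .
\end{equation}

The first closing condition says that $m_0\in\Gamma^*$. By Lemma \ref{periods}, a curve
with weights in $\pi\mathbb Q$ therefore gives a torus with $\Gamma^*=\Lambda+\Z m_0$.
For this torus $N=N'$, by the last part of Theorem \ref{curves}. Such curves are dense
in $\cS^2$ and $\inf F=1$. So the constant $4\pi$ cannot be improved, which proves (i).

For any torus with $g=2$ we have $N'm_0\in\Lambda$. By Lemma \ref{periods}, the three
numbers $2N'w_j/\pi$ are then positive integers with sum $N'$. Hence $N'\ge3$. Equality
holds exactly when all weights are $\pi/6$ and $\Gamma^*=\Lambda+\Z m_0$. By
Proposition \ref{deform} this determines the curve and the lattice, and these are the
data of the three-lobed Wente torus.

By Theorem \ref{sharp} the area $12\pi F$ of that torus lies strictly between $12\pi$ and
$16\pi$. (Numerically, \eqref{Fwente} and \eqref{wwente} give $R_0\approx1.074$,
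$F\approx1.067$ and an area of about $40.2$.) For all other data $N'\ge4$, and
\eqref{final} gives $\Area(f)>16\pi$. This proves (ii). \QED

\end{document}
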